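\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{0.\arabic{thm}}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\gt}{\mathfrak}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sect}[1]{\par\bigskip\begin{center}{\large\bf #1}\end{center}\nopagebreak}

\begin{document}

\begin{center}
{\Large\bf Principal Gelfand pairs and stabilisers of lines}
\end{center}
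\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip2ex

Let $G$ be a connected real Lie group and $K\subset G$ a connected compact
subgroup. One says that $(G,K)$ is a {\it Gelfand pair}, or that $X=G/K$ is
{\it commutative}, if the compactly supported $K$-biinvariant measures on $G$
commute under convolution. By smoothing, the same is then true of
distributions. In particular, the invariant differential operators on $X$
commute.

By Vinberg's structure theorem \cite{Vin}, one can then assume that
$G=N\rtimes L$, where $N$ is simply connected and at most two-step nilpotent,
$L\supset K$ is reductive, and $L$ and $K$ have the same orbits in $\gt n$.
(Gothic letters stand for Lie algebras.) The commutative spaces of reductive
groups are real forms of affine spherical homogeneous spaces \cite{Vin}. At the
other extreme lie the spaces with $L=K$, said to be of {\it Heisenberg type}.
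Yakimova \cite{Y} discovered that, under two technical restrictions, there is
very little in between. This article gives a short proof of her theorem and
supplies two items that are missing from its list.

We follow the conventions of \cite{Y}. The group $L$ is a product
$Z(L)\times L_1\times\dots\times L_m$, where $Z(\cdot)$ is the connected centre
and the {\it factors} $L_i$ are simple, and simply connected when compact. In
the lists, groups are named up to local isomorphism. Let $P$ be the kernel of
the action of $L$ on $\gt n$, let $L_*$ be a generic stabiliser of this action,
and let $L^\diamond$ be the largest connected normal subgroup acting on $\gt n$
locally effectively. A $K$-invariant scalar product on $\gt n$ is also
$L$-invariant. We write $\gt w$ for the orthogonal complement of
$\gt n'=[\gt n,\gt n]$.

\begin{df}
A {\it central reduction} of $X$ is obtained by factoring out an $L$-invariant
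subspace of $\gt n'$. The space $X$ is {\it maximal} if it is not a proper
central reduction of a commutative space. It is {\it indecomposable} if $(G,K)$
is not a product of two pairs.
\end{df}

\begin{df}
The space $X$ is {\it principal} if $P$ is semisimple,
$Z(K)=Z(L)\times\prod_i(Z(K)\cap L_i)$, and $Z(L)=\prod_jZ_j$, where
$\gt w=\bigoplus_j\gt w_j$ is a decomposition into irreducible $L$-modules and
$Z_j$ acts faithfully on $\gt w_j$ and trivially on the other summands.
\end{df}

\begin{df}
The space $X$ is {\it $\Sp_1$-saturated} if the following hold.

(S1) Each normal subgroup $\SU_2$ of $K$ lies in $P$ or in $L^\diamond$.

(S2) If $L_i\not\subset P$ and $L_*$ projects onto $L_i$, then $L_i\subset K$.

(S3) If $L_i$ acts non-trivially on $\gt w_j$, and the product of $Z(L)$ and the
other factors acts on $\gt w_j$ irreducibly, then $L_i$ acts trivially on
$\gt w/\gt w_j$.
\end{df}

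Let $Y$ be a connected homogeneous space of a compact group, and $M$ a closed
subgroup of that group. We call $M$ {\it spherical on $Y$} if $L^2(Y)$ is a
multiplicity free $M$-module. Our main tool is the following fact.

\begin{thm}\label{mult}
Let $G/K$ be commutative and let $C$ be a connected compact group with
$K\subset C\subset G$. Then the stabiliser $C_v$ of any $v\in\gt g/\gt c$ is
spherical on $C/K$.
\end{thm}

Let $H_n$ be the Heisenberg group with Lie algebra $\gt h_n=\CC^n\oplus\RR$.
The main theorem reads as follows.

\begin{thm}\label{main}
Let $X$ be an indecomposable, maximal, principal and $\Sp_1$-saturated
commutative space. Then $X$ is one of the following:

\noindent 1) an affine spherical homogeneous space of a real reductive group;

\noindent 2) a space $(N\rtimes L)/K$ from Table 1;

\noindent 3) one of the spaces
\begin{gather*}
((\RR^n\rtimes\SO_n)\times\SO_n)/\SO_n,\qquad
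((H_n\rtimes\Un_n)\times\SU_n)/\Un_n,\\
((\HH^{2\times k}\rtimes(\Sp_2\times\Sp_k))\times\Sp_2)/(\Sp_2\times\Sp_k),
\end{gather*}
where $\SO_n$, $\SU_n$ and $\Sp_2$, respectively, are embedded diagonally;

\noindent 4) a space of Heisenberg type.
\end{thm}

\begin{center}
\begin{tabular}{|c|c|c|c|}
\multicolumn{4}{c}{Table 1.}\\ \hline
 & $L$ & $K$ & $\gt n$\\ \hline
1 & $\SU_{2n}$ or $\Un_{2n}$ & $\Sp_n$ or $\Sp_n\Un_1$, respectively &
    $\CC^{2n}$ or $\gt h_{2n}$\\
2 & $\SO_{2n}$ & $\Un_n$ & $\RR^{2n}$\\
3 & $\SO_7$ & $G_2$ & $\RR^7$\\
4 & $\Spin_7$ & $\Spin_6$ & $\RR^8$\\
5 & $\SO_8$ & $\Spin_7$ & $\RR^8$ or $\RR^8\oplus\RR^8$\\
6 & $\SO_8\times\SO_2$ & $\Spin_7\times\SO_2$ &
    $\gt h_8=(\RR^8\otimes\RR^2)\oplus\RR$\\ \hline
\end{tabular}
\end{center}

This is Theorem 0.5 of \cite{Y} with two corrections, both unavoidable. First,
in row 6 that article allows only the abelian algebra $\RR^8\otimes\RR^2$; its
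Lemma 7 treats two non-isomorphic $\SU_4\times\SO_2$-modules as isomorphic.
Second, it does not list the quaternionic series in class 3, which is
overlooked in the proof of its Theorem 4. We check in Section 4 that these
spaces satisfy all the hypotheses, so the list is incomplete without them.
Every other space above is in the list of \cite{Y}. These comments refer to the
arXiv text. We have not compared the lists in the journal version or in the
accounts \cite{Y2}, \cite[Chapter 15]{W}, and claim no priority for the
corrections.

The proof in \cite{Y} rests on the classifications of spherical pairs
\cite{Kr,Br,Mi}, of representations with non-trivial generic stabiliser
\cite{El}, and of factorisations of compact simple groups \cite{On}, as well as
on theorems from \cite{AP} and \cite{Pa}. Of all these, we keep only
Onishchik's list of factorisations. We work with one factor $S$ of $L$ at a
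time and apply Theorem~\ref{mult} to $C=SK$. Stabilisers of lines in the
$S$-submodules of $\gt g/\gt c$ turn out to be so large that $S$ is transitive
on lines, and a dimension inequality does most of the rest. Since
$\gt g/\gt c$ contains $\gt l/\gt c$ as well as $\gt n$, the same argument
controls the kernel $P$, where \cite{Y} appeals to the tables of spherical
pairs.

Several ideas are borrowed. For $C=L$ compact, Theorem~\ref{mult} is the
necessity of conditions (i) and (ii) in Yakimova's commutativity criterion. The
use of Onishchik's list, the test with decomposable vectors that underlies
Lemma~\ref{lines}, and the final splitting by maximality also come from
\cite{Y}. Criteria like Theorem~\ref{mult} for vector bundles are due to Deitmar
\cite{De} and to Ricci and Samanta \cite{RS}. The count in Lemma~\ref{fact} is a
variant of the index argument of Andreev, Vinberg and \'Elashvili \cite{AVE}. No
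result of \cite{Y} is assumed.

Besides Vinberg's results quoted above and textbook theory, we use the
following two facts. For a compact group $M$ put
$$b(M)=\tfrac12(\dim M+\rk M),\qquad u(M)=\tfrac12(\dim M-\rk M).$$

\noindent{\bf (A)} \cite{VK,Vin} The group $M$ is spherical on $Y$ if and only
if a Borel subgroup of $M^0(\CC)$ has an open orbit in $Y(\CC)$. Thus
sphericity is not affected by finite coverings or by passing to the identity
component $M^0$. It implies that $M^0$ is transitive on $Y$ and that
$\dim Y\le b(M)$.

\smallskip
\noindent{\bf (B)} \cite{On}, \cite[\S14]{On2} Up to local isomorphism and the
order of the two subgroups, Table~2 contains all factorisations $S=AB$ of a
compact simple group into proper closed connected subgroups.

\begin{center}
\begin{tabular}{|c|c|l|}
\multicolumn{3}{c}{Table 2.}\\ \hline
$S$ & $A$ & $B$\\ \hline
$\SU_{2n}$, $n\ge2$ & $\Sp_n$ & $\SU_{2n-1}$, $\Un_{2n-1}$\\ \hline
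$\SO_{2n}$, $n\ge3$ & $\SO_{2n-1}$ & $\SU_n$, $\Un_n$; \
   $\Sp_{n/2}$, $\Sp_{n/2}\Un_1$, $\Sp_{n/2}\Sp_1$ ($n$ even);\\
 & & $\Spin_7$ ($n=4$); \ $\Spin_9$ ($n=8$)\\ \hline
$\SO_7$ & $G_2$ & $\SO_6$, $\SO_5$, $\SO_5\times\SO_2$\\ \hline
\end{tabular}
\end{center}

\noindent
The factorisations involving $\SO_{r-1}\subset\SO_r$ give the classical list of
groups transitive on spheres.

\sect{1. Multiplicity one for stabilisers}

\begin{proof}[Proof of Theorem~\ref{mult}]
Identify $\gt g/\gt c$ with its dual. It suffices to show that $\End_{C_v}W$ is
commutative for every finite-dimensional $C$-submodule $W\subset L^2(C/K)$.

Smooth sections of the bundle $G\times_CW$ are the smooth functions $f$ on $X$
such that $c\mapsto f(gc)$ belongs to $W$ for all $g\in G$. Orthogonal
projection along the fibres of $X\to G/C$ gives a $G$-equivariant projector $p$
of $C^\infty(X)$ onto this subspace. Let $D$ be an invariant differential
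operator on the bundle. Then $Dp$ is a continuous equivariant operator on
$C^\infty(X)$, hence a convolution with a compactly supported $K$-biinvariant
distribution. So all such $D$ commute, and so do their principal symbols.

By symmetrisation, every $C$-equivariant homogeneous polynomial map
$\gt g/\gt c\to\End W$ is such a symbol. Therefore the values at $v$ of
equivariant polynomial maps commute. These values form a subspace of
$\End_{C_v}W$, and we claim it is the whole algebra. Indeed, any element of
$\End_{C_v}W$ extends to an equivariant map on the orbit $Cv$. Approximating
this map by polynomials and averaging over $C$ shows that the subspace is
dense.
\end{proof}

We also need an observation of Vinberg \cite[Proposition 15]{Vin}.

\begin{lm}\label{orth}
If $X$ is commutative, then orthogonal $K$-invariant subspaces of $\gt w$
commute with each other.
\end{lm}

\begin{proof}
Let $(e_i)$ and $(f_j)$ be their orthonormal bases. The operators $\sum e_i^2$
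and $\sum f_j^2$ on $X$ are invariant, so they commute. The symbol
$4\sum e_if_j[e_i,f_j]\in S^3(\gt n)$ of their commutator vanishes only if all
$[e_i,f_j]$ do.
\end{proof}

\sect{2. Stabilisers of lines}

In this section $S$ is a simply connected compact simple group. We regard an
irreducible real $S$-module $U$ as a Hermitian right vector space over its
commutant $\DD=\RR$, $\CC$ or $\HH$. A {\it line} is a one-dimensional
$\DD$-subspace, $\PP(U)$ is the manifold of lines, and $S_\ell$ is the identity
component of the stabiliser of a line $\ell$. If $S_\ell=S$, then $U=\ell$, so
either $U$ is trivial or $(S,U)=(\SU_2,\HH)$.

Recall that a generic stabiliser of a compact group action on a connected
manifold is conjugate to a subgroup of any other stabiliser, and that it acts
trivially on the normal space to its orbit.

\begin{lm}\label{lines}
Let a compact group $S\times F$ act linearly on a real vector space $V$. In
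each irreducible $S$-module $U$ choose pairwise orthogonal lines, no more of
them than the multiplicity of $U$ in $V$. Then there is $v\in V$ such that the
projection of $(S\times F)_v$ to $S$ preserves every chosen line. If $V$ is a
direct sum of submodules, then the lines can be chosen for each summand
independently.
\end{lm}

\begin{proof}
The stabiliser of a vector fixes its components in invariant direct summands.
So we may assume that $V=\Hom_\DD(W,U)$, where $W$ is a Hermitian $F$-module
and $(s,f)v=svf^{-1}$. Let $u_1,\dots,u_r$ be unit vectors spanning the chosen
lines, and let $w_1,\dots,w_r\in W$ be orthonormal. Put $v=\sum_j j\,u_jw_j^*$.
If $(s,f)$ fixes $v$, then $s$ commutes with $vv^*=\sum_jj^2u_ju_j^*$ and
preserves its eigenspaces.
\end{proof}

In the next two lemmas $\rk S\ge2$, and $U$ is a non-trivial irreducible real
$S$-module.

\begin{lm}\label{diag}
Suppose that $S_\ell\times S$, acting by left and right translations, is
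spherical on $S$ for every line $\ell$. Then $(S,U)$ is $(\SO_n,\RR^n)$,
$(\SU_n,\CC^n)$ or $(\Sp_2,\HH^2)$, and $b(S_\ell)=u(S)$.
\end{lm}

\begin{proof}
Let $H=S_\ell$ for a generic $\ell$. By the Peter--Weyl theorem, every
irreducible complex $S$-module is multiplicity free for $H$, so it has only
finitely many $H$-submodules. Apply this to $U(\CC)$ if $\DD=\RR$, and to $U$
itself otherwise. We see that $H$ preserves only finitely many lines. But every
$S$-orbit in $\PP(U)$ contains such a line. The orbits are closed and $\PP(U)$
is connected, so there is just one orbit.

Hence $S$, extended by the unit scalars of $\DD$, is transitive on the sphere
of $U$. By (B), the pair $(S,U)$ is one of
$$(\SO_n,\RR^n),\ (\SU_n,\CC^n),\ (\Sp_n,\HH^n),\ (G_2,\RR^7),\
(\Spin_7,\RR^8),\ (\Spin_9,\RR^{16}).$$
The groups $S_\ell$ are $\SO_{n-1}$, $\Un_{n-1}$, $\Sp_1\times\Sp_{n-1}$,
$\SU_3$, $G_2$, $\Spin_7$, and $u(S)-b(S_\ell)$ equals $0,0,n-2,1,1,4$. By (A),
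we have $\dim S\le b(S_\ell)+b(S)$, so this difference cannot be positive.
\end{proof}

\begin{lm}\label{fact}
Suppose that $S=S_\ell A$ for every line $\ell$, where $A\ne S$ is a closed
connected subgroup. Then $(S,U)$ is $(\SU_{2n},\CC^{2n})$,
$(\SO_{2n},\RR^{2n})$, $(\SO_7,\RR^7)$ or $(\Spin_7,\RR^8)$.
\end{lm}

\begin{proof}
Let $H=S_\ell$ for a generic $\ell$. It occurs in Table 2, as does every proper
connected closed subgroup containing it. The table shows that
$\Sp_n\subset\SU_{2n}$ and $\Spin_9\subset\SO_{16}$ are maximal connected
subgroups. On the other hand, a vector in an irreducible submodule for a
maximal torus is fixed by a subtorus of codimension at most one. So $H$ lies in
a proper connected subgroup of rank at least $\rk S-1$. Thus $H$ is neither
$\Spin_9\subset\SO_{16}$ nor $\Sp_n\subset\SU_{2n}$ with $n\ge3$.

Every other subgroup in the table has a simple normal subgroup $H_0$ of rank at
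least two that contains a long root subgroup $\SU_2$ of $S$. (This is an
$\SU_2$ acting on the defining module of $S$ as $\CC^2$ plus a trivial module.)
Having rank at least two, $H_0$ acts trivially on $\ell$, so
$T_\ell\PP(U)\cong U/\ell$ as an $H_0$-module. It also acts trivially on the
normal space to the orbit of $\ell$. Consequently
\begin{equation}\label{slice}
U\cong\gt s/\gt h\oplus(\text{a trivial module})\quad\text{as an $H_0$-module.}
\end{equation}

Let $x$ be the coroot of our $\SU_2$. Its eigenvectors in $\gt s(\CC)$ with
eigenvalues $\pm2$ lie in $\gt h(\CC)$. By \eqref{slice}, $x$ has only the
eigenvalues $0,\pm1$ on $U(\CC)$. So the highest weights of $U(\CC)$ take the
value $1$ on the coroot of the highest root. This means that $U$ comes from an
exterior power $\Lambda^k\CC^{2n}$ if $S=\SU_{2n}$, and from the vector or a
(half-)spin representation if $S$ is a spinor group. For $\SU_4=\Spin_6$,
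$\Spin_7$ and $\Spin_8$ all these modules are in our list, up to triality.

If $S=\SU_{2n}$ with $n\ge3$, then $H_0=\SU_{2n-1}$ fixes a non-zero vector of
$\Lambda^k\CC^{2n}$. So $k$ is $1$ or $2n-1$, and $U=\CC^{2n}$.

It remains to exclude the half-spin modules of $\Spin_{2n}$ for $n\ge5$. Let
$d$ denote the multiplicity of the eigenvalue $1$ of $x$ on the
complexification of a module. Then \eqref{slice} gives
$$d(U)=d(\gt s)-d(\gt h)<d(\gt s)=4n-8.$$
But $d(U)=2^{n-3}$ if $4\mid n$, and $d(U)=2^{n-2}$ otherwise, since the
half-spin representation is then not of real type. This forces $n=5$ and
$d(\gt h)=4$. However, for $n=5$ the group $H_0$ is $\SU_5$ or $\SO_9$, and
$d(\gt h)$ is $6$ or $10$.
\end{proof}

\sect{3. Critical factors}

Let $X=(N\rtimes L)/K$ be any commutative space. Call a factor $S$ of $L$
{\it critical} if it lies neither in $P$ nor in $K$. Such a factor is compact,
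since it acts on $\gt n$ orthogonally and non-trivially. Fix one, and let $\pi$
and $\pi'$ be the projections of $L$ to $S$ and to the product of $Z(L)$ and
the other factors. Put
$$A=\pi(K),\qquad F=\pi'(K),\qquad C=S\times F,\qquad \bar A=A/(S\cap K).$$
Identify $\gt g/\gt c$ with $V=\gt n\oplus\gt q$, where $\gt q$ is an
$F$-invariant complement of $\gt f$ in $\pi'(\gt l)$. Then
$V=\hat V\oplus V^S$, where $\hat V=[\gt s,\gt n]\ne0$ is the sum of the
non-trivial irreducible $S$-submodules.

The group $C$ acts on $C/K=S/(S\cap K)$ through $S\times\bar A$, by left and
right translations. Call a closed subgroup $H\subset S$ {\it large} if
$H\times\bar A$ is spherical on this space. By (A), a large subgroup satisfies
\begin{equation}\label{ineq}
S=H^0A,\qquad \dim S/A+u(\bar A)\le b(H).
\end{equation}
Theorem~\ref{mult} shows that $\pi(C_v)$ is large for every $v\in V$. Hence
{\it the common stabiliser in $S$ of any system of lines permitted by
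Lemma~\ref{lines} is large}.

\begin{prop}\label{proper}
Suppose that $\rk S\ge2$ and $A\ne S$. Then $(S,A)$ is in Table 3, and the
commutator subgroup $A'$ lies in $K$. Moreover, $\hat V$ is the module $U$ of
the table, except that $\hat V=U\oplus U$ is also allowed in the last row.
\end{prop}

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\multicolumn{7}{c}{Table 3.}\\ \hline
$S$ & $A$ & $U$ & $\dim S/A$ & $u(A)$ & $b_1$ & $b_2$\\ \hline
$\SU_{2n}$, $n\ge2$ & $\Sp_n$ & $\CC^{2n}$ & $2n^2-n-1$ & $n^2$ & $2n^2-n$ &
   $2n^2-3n+2$\\
$\SO_{2n}$, $n\ge3$ & $\Un_n$ & $\RR^{2n}$ & $n^2-n$ & $n(n-1)/2$ & $n^2-n$ &
   $(n-1)^2$\\
$\SO_7$ & $G_2$ & $\RR^7$ & 7 & 6 & 9 & 6\\
$\Spin_7$ & $\Spin_6$ & $\RR^8$ & 6 & 6 & 8 & 5\\
$\SO_8$ & $\Spin_7$ & $\RR^8$ & 7 & 9 & 12 & 9\\ \hline
\end{tabular}
\end{center}

\noindent
Here $b_r$ is the value of $b$ for the common stabiliser of $r$ orthogonal
lines in $U$.

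\begin{proof}
Let $U\subset\hat V$ be irreducible. All $S_\ell$ are large, so
Lemma~\ref{fact} applies. The group $S_\ell$ is $\Un_{2n-1}$, $\SO_{2n-1}$,
$\SO_6$ or $G_2$, and the candidates for $A$ are read from Table 2. Inequality
\eqref{ineq} gives $\dim A\ge n^2$ for $(\SO_{2n},\RR^{2n})$ and $\dim A\ge13$
for $(\Spin_7,\RR^8)$. This leaves the rows of Table 3. In each row $A'$ is
simple and $\dim S/A+u(A)>b_1$. So $u(\bar A)<u(A)$, that is, $A'\subset K$.

The pair $(S,A)$ determines $U$ unless $S=\Spin_8$. Lines in two non-isomorphic
eight-dimensional modules of $\Spin_8$ have a common stabiliser with identity
component $G_2$. By Table 2, this is not large. Thus $\hat V$ is a multiple of
$U$. Finally, $b_2<\dim S/A$ in the first four rows, and
$b_3=b(\SO_5)=6<7$ in the last one.
\end{proof}

\begin{prop}\label{onto}
Suppose that $\rk S\ge2$ and $A=S$. Then $(S,\hat V)$ is $(\SO_n,\RR^n)$,
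$(\SU_n,\CC^n)$ or $(\Sp_2,k\HH^2)$ with $k\ge1$. In the second case $F$ acts
on $\hat V$ non-trivially. There is a factor $S_2\cong S$ of $L$, contained in
$P$, such that a diagonal $K_1\subset S\times S_2$ is a normal subgroup of $K$.
\end{prop}

\begin{proof}
Write $K=K_1K^1$, where $K_1$ is a simple normal subgroup mapping onto $S$ and
$K^1=(K\cap F)^0$. Since $S\not\subset K$, the group $S_2=\pi'(K_1)$ is locally
isomorphic to $S$. Up to finite coverings, $C=S\times S_2\times K^1$ and
$C/K=S$, with $S$ and $S_2$ acting by left and right translations and $K^1$
acting trivially. Let $H$ and $H_2$ be the projections of $C_v$ to $S$ and
$S_2$. By Theorem~\ref{mult}, $H\times H_2$ is spherical on $S$ for every
$v\in V$. Together with Lemma~\ref{lines}, this shows that Lemma~\ref{diag}
applies to every non-trivial irreducible submodule of $V$, both for $S$ and for
$S_2$.

Suppose that $S_2$ acts non-trivially on $V$. For a generic $v$, both $H^0$ and
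$H_2^0$ lie in stabilisers of lines, whence
$$\dim S\le b(H)+b(H_2)\le2u(S)<\dim S,$$
which is absurd. So $S_2$ acts trivially on $V=\gt n\oplus\gt q$. As it is
normal in $C$, it is normal in $L$. Thus it is a factor of $L$ contained in
$P$.

Let $U\subset\hat V$ be irreducible and $\ell\subset U$ a line. Since
$b(S_\ell)=u(S)$, inequality \eqref{ineq} shows that
\begin{equation}\label{min}
\text{no proper closed subgroup of $S_\ell$ is large.}
\end{equation}
If $\hat V$ contained an irreducible $U'\not\cong U$, then $S_\ell$ would
preserve all lines of $U'$. This is impossible, as $S$ acts on $\PP(U')$ with
finite kernel. If $\hat V$ contains $U\oplus U$, then $S_\ell$ preserves all
lines orthogonal to $\ell$, which happens only for $U=\HH^2$. Finally, if $F$
acted trivially on $\hat V=\CC^n$, then $\pi(C_v)=\SU_{n-1}$ for
$0\ne v\in\hat V$, contrary to \eqref{min}.
\end{proof}

Let $\gt z$ be the centraliser of $S$ in $\gt{so}(\hat V)$. For $\rk S\ge2$,
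the two propositions show that $\gt z$ is zero for $\hat V=\RR^n$, is
one-dimensional for $\hat V=\CC^n$ or $\RR^8\oplus\RR^8$, and is $\gt{sp}_k$
for $\hat V=k\HH^2$.

\begin{lm}\label{bracket}
If $\rk S\ge2$, then $\hat V\subset\gt w$, $[\hat V,\gt n^S]=0$, and the
$L$-module $[\hat V,\hat V]$ is a quotient of $\gt z$.
\end{lm}

\begin{proof}
Since $\gt n'$ is central, Lemma~\ref{orth} gives $[\hat V,\gt n^S]=0$. Next,
$[\hat V,\hat V]\subset\gt n^S$. If $\hat V$ is $S$-irreducible, this holds
because nilpotency forbids $\hat V\subset[\hat V,\hat V]$. Otherwise it holds
because a central element of $S$ acts on $\hat V$ as $-1$. Thus
$\gt n'\subset\gt n^S$ and $\hat V\subset\gt w$, and the bracket on $\hat V$
factors through $(\Lambda^2\hat V)^S\cong\gt z$.
\end{proof}

\begin{lm}\label{quat}
Suppose that $S=\Sp_2$ and $\hat V=\Hom_\HH(W,\HH^2)$, where $W=\HH^k$. Then
$F$ acts on $W$ as $\Sp_k$, and $[\hat V,\hat V]=0$. If $k\ge2$, then this
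action comes from a factor of $L$ that lies in $K$ and acts trivially on
$\gt n^S$.
\end{lm}

\begin{proof}
Take any $y\in V^S$ and put $M=F_y^0$. The projection of $(S\times M)_v$ to $S$
has finite index in $\pi(C_{v+y})$, so it is large for every $v\in\hat V$. We
claim that $M$ acts on $W$ as $\Sp_k$.

First, $W$ is irreducible over $\HH$. Otherwise, by Lemma~\ref{lines}, the
common stabiliser of any two lines of $\HH^2$ would be large, contrary to
\eqref{min}. Now let $v=ew^*$ with unit vectors $e\in\HH^2$ and $w\in W$. By
\eqref{min}, the projection of $(S\times M)_v$ contains
$S_{e\HH}=\Sp_1\times\Sp_1$. If $(s,f)$ fixes $v$ and $se=eq$, then $fw=wq$.
Hence $Mw\supset w\Sp_1$, and in particular $wj\in\gt mw$.

Regard $W$ as a complex module, and let $w$ be a highest weight vector, of
weight $\lambda$. The irreducible submodule generated by $w$ contains $wj$, so
it is quaternionic and equals $W$. The vector $wj\in\gt mw$ has weight
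$-\lambda$ and is not proportional to $w$. Hence $2\lambda$ is a root of $M$.
The only roots divisible by two in the weight lattice are the long roots of a
component of type $C_r$, $r\ge1$. So $W$ is the defining module of such a
component, which proves the claim.

For $y=0$ we get a simple normal subgroup $K_3\cong\Sp_k$ of $F$ acting on $W$
in the standard way. It lies in $K^1\subset K$, because $S_2\subset P$. The
claim now says that the projection of $F_y$ to $K_3$ is onto for every
$y\in V^S$. By Lemma~\ref{lines}, each irreducible $K_3$-submodule of $V^S$ is
a single line. So it is trivial, or else $k=1$ and it is $\HH$. In particular,
$\gt z=\gt{sp}_k$ does not occur in $V^S$, and $[\hat V,\hat V]=0$ by
Lemma~\ref{bracket}. If $k\ge2$, then $K_3$ acts trivially on
$\gt n^S\oplus\gt q$. Being normal in $C$, it is a factor of $L$.
\end{proof}

\begin{lm}\label{su2}
If $X$ satisfies {\rm(S1)} and {\rm(S2)}, then it has no critical factor
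$\SU_2$.
\end{lm}

\begin{proof}
Let $S=\SU_2$ be critical. Since $L$ and $K$ have the same orbits in $\gt n$,
we have $L=L_*K$. By (S2), $\dim\pi(L_*)\le1$, so $\dim A\ge2$ and $A=S$. Let
$K_1\cong\SU_2$ be the normal subgroup of $K$ mapping onto $S$. By (S1), it
lies in $L^\diamond$. As $K_1\ne S$, it projects non-trivially to another
factor $S_2\subset L^\diamond$. This factor does not commute with $K_1$, so it
is not in $K$ and is critical. The projection of $K$ to $S_2$ has a normal
subgroup of type $A_1$, whence $S_2=\SU_2$ by Propositions \ref{proper} and
\ref{onto}. Now the image of $K$ in $S\times S_2$ has dimension $3$, while by
(S2) the image of $L_*$ has dimension at most $2$. This contradicts $L=L_*K$.
\end{proof}

\sect{4. Three examples}

Let $L$ be compact. Then $X$ is commutative as soon as the irreducible unitary
representations occurring in $L^2(G)$ have at most one-dimensional spaces of
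$K$-fixed vectors. Mackey's description of these representations gives two
familiar sufficient conditions, cf.\ \cite{RS}.

(a) Let $N$ be abelian. The representations are induced from
$e^{iv}\otimes\sigma$, with $v\in\gt n$ and $\sigma$ an irreducible
$L_v$-module. It suffices that every $L_v$ be spherical on $L/K$.

(b) Let $N=H_n$, with $L$ acting through $\Un_n$. The relevant representations
are tensor products of Fock representations and irreducible $L$-modules $\rho$.
It suffices that $\dim\Hom_K(\rho,\mathcal P)\le1$ for all $\rho$, where
$\mathcal P=\bigoplus\mathcal P_d$ is the algebra of polynomials on $\CC^n$. If
the scalars lie in $K$ and are central in $L$, only one degree $d$ contributes.

\begin{ex}\label{exU}
The space $((H_n\rtimes\Un_n)\times\SU_n)/\Un_n$ is commutative by (b), because
the tensor product of $\mathcal P_d$ with an irreducible $\SU_n$-module is
multiplicity free by Pieri's rule.
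\end{ex}

\begin{ex}\label{exH8}
Consider row 6 of Table 1. As a $\Spin_7$-module, $\mathcal P_d$ is a sum of
spaces of spherical harmonics of distinct degrees $j$. These are irreducible,
with highest weights $(j/2,j/2,j/2)$. After a triality automorphism, the
restriction from $\Spin_8$ to $\Spin_7$ is given by the multiplicity free rule
$$\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\lambda_3\ge\mu_3\ge|\lambda_4|.$$
It forces $j/2=\lambda_2$, so the space is commutative by (b).
\end{ex}

\begin{ex}\label{exSp}
Consider the quaternionic series in Theorem~\ref{main}. Here $L/K=\Sp_2$, and
$L_v$ acts on it as $H\times\Sp_2$, where $H$ is the projection of $L_v$ to the
first factor. Every $v\in\HH^{2\times k}$ is conjugate to a real diagonal
matrix, so $H$ contains a conjugate of $\Sp_1\times\Sp_1$. Restriction from
$\Sp_2=\Spin_5$ to $\Sp_1\times\Sp_1=\Spin_4$ is multiplicity free. Thus the
space is commutative by (a).
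\end{ex}

In Examples \ref{exH8} and \ref{exSp} the module $\gt w$ is irreducible, $P$ is
semisimple and $Z(K)=Z(L)$. The only critical factor is $\Spin_8$, or the first
$\Sp_2$, and $L_*$ does not project onto it by Lemma~\ref{lines}. The only
possible normal $\SU_2$ of $K$ is the factor $\Sp_k\subset L^\diamond$ with
$k=1$. So these spaces are principal and $\Sp_1$-saturated, and they are
clearly indecomposable. They are also maximal. Indeed, by Lemmas \ref{bracket}
and \ref{quat}, a commutative space with the same $L$, $K$ and $\gt w$ has
$\dim\gt n'\le1$ in the first case and $\gt n'=0$ in the second.

\sect{5. Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $X$ is principal, $Z(L)\subset K$ and $L=L^\diamond\times P^0$. If there
are no critical factors, then $L^\diamond\subset K$ and
$$X=(N\rtimes L^\diamond)/L^\diamond\times P^0/(K\cap P^0).$$
Being indecomposable, $X$ belongs to class 4 or class 1.

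Now let $S$ be a critical factor. By Lemma~\ref{su2}, $\rk S\ge2$. Let $E$ be
the product of those groups $Z_j$ and $L_i\ne S$ that act non-trivially on
$\hat V$. We claim that $E$ lies in $K$ and acts trivially on $\gt w^S$. If
$\dim\gt z\le1$, then $E$ is trivial or a circle $Z_j$ with
$\gt w_j\subset\hat V$, and the claim follows from principality. If
$\hat V=k\HH^2$, then $E$ is a single factor $\Sp_k$ by Lemma~\ref{quat}, and
that lemma gives the claim for $k\ge2$. For $k=1$ it follows from
Lemma~\ref{su2} and (S3), since $S$ is irreducible on $\hat V$.

If $A\ne S$, put $\hat L=S\times E$ and $\hat K=A\times E$. Here $A\subset K$,
because $A'\subset K$ by Proposition~\ref{proper} and
$Z(A)=\pi(Z(K))\subset K$ by principality. If $A=S$, put
$\hat L=S\times S_2\times E$ and $\hat K=K_1\times E$, in the notation of
Proposition~\ref{onto}. In both cases $\hat K$ lies in $K$ and is the
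projection of $K$ to $\hat L$. Hence
$$L=\hat L\times\check L,\qquad K=\hat K\times\check K,\qquad
\check K\subset\check L.$$

Let $\hat{\gt n}$ and $\check{\gt n}$ be the subalgebras generated by $\hat V$
and $\gt w^S$. They commute by Lemma~\ref{bracket}, and their sum is $\gt n$.
The group $\hat L$ acts trivially on $\check{\gt n}$, and $\check L$ acts
trivially on $\hat{\gt n}$. Put
$$\hat X=(\hat N\rtimes\hat L)/\hat K,\qquad
\check X=(\check N\rtimes\check L)/\check K.$$
Both spaces are commutative. For instance, $\hat X$ is a direct factor of
$(\hat N\rtimes L)/K$, which is commutative because $\hat N\rtimes L$ is a
closed subgroup of $G$. The sum map $\hat{\gt n}\oplus\check{\gt n}\to\gt n$
exhibits $X$ as a central reduction of $\hat X\times\check X$. By maximality
$X=\hat X\times\check X$, and by indecomposability $X=\hat X$.

Propositions \ref{proper} and \ref{onto} now give $L$, $K$ and $\gt w=\hat V$.
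By Lemmas \ref{bracket} and \ref{quat}, the algebra $\gt n$ is abelian unless
$\hat V$ is $\CC^n$ or $\RR^8\oplus\RR^8$, when it is abelian or Heisenberg. If
$A=\Sp_n\subset\SU_{2n}$, both possibilities are in row 1 of Table 1. If
$\hat V=\RR^8\oplus\RR^8$ and $E$ is trivial, then $\gt n$ is abelian by
Lemma~\ref{orth}. There remain $\hat V=\RR^8\oplus\RR^8$ with $E=\SO_2$, and
$A=S=\SU_n$, where $E=\Un_1$ by Proposition~\ref{onto}. In these two cases the
space with abelian $\gt n$ is a central reduction of Example~\ref{exH8} or
Example~\ref{exU}, so maximality makes $\gt n$ Heisenberg. Thus $X$ belongs to
class 2 if $A\ne S$, and to class 3 if $A=S$.
\end{proof}

\end{document}
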